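\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\prob}[3]{\begin{center}\begin{minipage}{0.9\linewidth}\textsc{#1}\\
\textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}\end{center}}
\newcommand{\DCC}{\textsc{Dynamic Correlation Clustering}}
\newcommand{\DCE}{\textsc{Dynamic Cluster Editing}}
\newcommand{\EM}{\textsc{Edge Multicut}}
\newcommand{\WEM}{\textsc{Weighted Edge Multicut}}
\newcommand{\BEM}{\textsc{Budgeted Edge Multicut}}

\title{Parameterized Dynamic Correlation Clustering and Weighted Multicut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DCE{} asks for a clustering that fits new data and stays close to an old clustering. We study it when some vertex pairs are unknown. It then becomes a multicut problem with several objectives. Our main result describes all inclusion-minimal multicuts with at most $k$ edges in an undirected graph: in deterministic $k^{O(k)}n^{O(1)}$ time, they can be covered by distributive lattices that consist of multicuts only. A linear objective can be optimized over each lattice by one minimum cut. This solves \WEM{} in $k^{O(k)}n^{O(1)}$ time, also with any number of separate budgets. The previous bound for the weighted problem was $2^{k^{O(1)}}n^{O(1)}$, and $k^{O(k)}n^{O(1)}$ was reached only in 2026 for the unweighted problem. The same running time follows for dynamic and compromise clustering with missing information. The proof uses neither flow-augmentation nor shadow removal.
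\end{abstract}

\section{Introduction}

In \textsc{Cluster Editing}, every vertex pair is marked as similar or dissimilar, and one looks for a clustering that contradicts few marks. Luo, Molter, Nichterlein, and Niedermeier~\cite{LMNN} introduced a dynamic version. The clustering may contradict at most $k$ marks and must lie within distance $d$ of a given old clustering. They obtained polynomial kernels for the parameter $k+d$ and showed that the editing variants are W[1]-hard for each single parameter. As a further direction they proposed finding a compromise between two arbitrary graphs.

Their model assumes that every pair has been compared. Without this assumption, the static problem is \textsc{Correlation Clustering}~\cite{BBC}, which is equivalent to \EM~\cite{DEFI}. Conflicts are then arbitrarily long cycles instead of induced paths on three vertices, and polynomial kernels are not expected~\cite{GK}. In this work, we show how to handle missing information and several objectives at the same time.

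\subparagraph{Mathematical model.}
A \emph{clustering} is a partition of a vertex set $V$. A \emph{judgement} is a pair of distinct vertices with a sign. A clustering \emph{violates} a positive judgement if it separates the pair, and a negative one if it does not. A pair may carry several judgements or none.

\prob{\DCC}
{A set $V$, budgets $k_1,\dots,k_t\in\mathbb N$, and a list of judgements. Each judgement has a \emph{layer} in $\{1,\dots,t\}$, a positive integer \emph{cost}, and a nonnegative rational \emph{price}.}
{Among all clusterings whose violated judgements in layer $i$ have total cost at most $k_i$ for every $i$, find one that minimizes the total price of the violated judgements, or report that there is none.}

The parameter is $k=k_1+\dots+k_t$. Prices do not enter the parameter. A judgement whose cost exceeds its budget is a hard constraint. For \DCE, one layer holds the new data and a second layer holds the old clustering.

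\subparagraph{Motivation and related work.}
The fixed-parameter tractability of \EM{} was a long-standing question, also in its clustering form~\cite{BFHMPR}. It was settled by Marx and Razgon~\cite{MR} and by Bousquet, Daligault, and Thomass\'e~\cite{BDT}. Chu et al.~\cite{Chu} recently reduced the running time to $k^{O(k)}n^{O(1)}$, and Anand et al.~\cite{ALLS} made the dependence on the input size almost linear. These algorithms replace parts of a solution by other cuts with no more edges. Such a replacement may destroy a second objective.

For this reason \WEM, which asks for a lightest multicut with at most $k$ edges, remained open much longer. It was posed as an open problem even for trees~\cite{BDTY}. Galby et al.~\cite{GMSST} solved the case of trees. Kim, Masa\v{r}\'ik, Pilipczuk, Sharma, and Wahlstr\"om~\cite{KMPSW} solved the general case in $2^{k^{O(1)}}n^{O(1)}$ time. Both results rest on directed flow-augmentation~\cite{KKPW1}, whose published bound alone contributes a factor $2^{O(k^4\log k)}$. The second also uses the constraint satisfaction algorithms of~\cite{KKPW3}. Cut problems with several budgets were studied by Kratsch et al.~\cite{KLMPW}.

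Several ideas below come from this literature. The use of iterative compression~\cite{RSV} to obtain rooted clusters follows~\cite{MR,BDT}. Finding one rooted cluster is an undirected pair cut problem in the sense of~\cite{KW}. The aim of placing each solution edge on its own ordered list, and then removing non-monotone constraints by branching, is taken from flow-augmentation~\cite{KKPW1,KKPW3}. We reach this aim by different means.

\begin{table}[t]
\caption{Result overview, with polynomial factors omitted. All new algorithms are deterministic.}
\label{tab}
\centering
\begin{tabular}{lll}
\toprule
Problem & Earlier bound & This work\\
\midrule
\WEM & $2^{k^{O(1)}}$ \cite{KMPSW} & $k^{O(k)}$ (Theorem~\ref{thm:fpt})\\
\quad with several budgets & & $k^{O(k)}$ (Theorem~\ref{thm:fpt})\\
\DCC & & $k^{O(k)}$ (Theorem~\ref{thm:fpt})\\
\quad one budget, no prices & $k^{O(k)}$ \cite{Chu} & $k^{O(k)}$\\
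\DCE, unknown pairs & & $(k+d)^{O(k+d)}$ (Corollary~\ref{cor})\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph{Our results.}
Table~\ref{tab} lists the running times. They all follow from one structure theorem (Theorem~\ref{thm:main}), which keeps \emph{every} minimal multicut of size at most $k$ and is therefore independent of the objective. Its main new ingredient is Lemma~\ref{lem:tree}: every graph can be rearranged into a short list of trees such that each connected set with a small boundary becomes a subtree of one of them. Apart from hashing, the proof needs only spanning tree packing, 2-SAT, and minimum cuts.

\subparagraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and two standard tools. Section~\ref{sec:structure} proves the structure theorem, and Section~\ref{sec:fpt} derives the algorithms. Section~\ref{sec:concl} discusses limitations and open questions.

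\section{Preliminaries and Problem Variants}\label{sec:prelim}

Throughout, $n$ is the input size and $[N]=\{1,\dots,N\}$. In running time bounds we assume $k\ge2$. To \emph{guess} an object means to branch over all possibilities. From $(x/j)^j\le e^x$ we get $(\ln n)^j\le j^jn$, and hence
\begin{equation}\label{eq:log}
(k\log n)^{O(k)}\le k^{O(k)}n^{O(1)}.
\end{equation}

\subparagraph{Graph-theoretic concepts and notation.}
Graphs are undirected and may have loops and parallel edges. We write $\delta(A)$ for the set of edges with exactly one end in $A$. Two edges that are not bridges are \emph{in series} if they lie on the same cycles. For distinct edges $g,h$ that are not bridges, this holds exactly if $\{g,h\}=\delta(U)$ for some vertex set $U$. The equivalence classes of this relation are the \emph{series classes}.

\subparagraph{Distance measures for clusterings.}
We use the two measures of~\cite{LMNN}. The \emph{edge-based distance} counts the pairs that exactly one of two clusterings separates. The \emph{matching-based distance} is $|V|$ minus the maximum weight of a matching between the two families of clusters, where matching $C$ with $D$ has weight $|C\cap D|$.

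\subparagraph{Problem names and definitions.}
A \emph{request} is a pair of distinct vertices. A \emph{multicut} is an edge set $X$ such that no component of $G-X$ contains a request. It is \emph{minimal} if no proper subset is a multicut.

\prob{\BEM}
{A graph $G$, requests, and budgets $k_1,\dots,k_t$ with sum $k$. Each edge has a layer, a positive integer cost, and a nonnegative rational price.}
{Find a multicut of minimum price among those whose edges in layer $i$ have total cost at most $k_i$ for every $i$, or report that there is none.}

\WEM{} is the case of one layer and unit costs.

\begin{defi}[Systems]
A \emph{system} consists of variables and links. Each variable ranges over a list of edges of $G$, and we identify its values with their positions in the list. A \emph{link} on two distinct variables $x,y$ has signs $\sigma,\tau\in\{\pm1\}$. It is a set of allowed value pairs that is closed under decreasing $\sigma x$ and under decreasing $\tau y$.

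A \emph{solution} gives each variable a value so that all links are satisfied. It \emph{selects} the set of the chosen edges. The system is \emph{monotone} if there are signs $\rho_x\in\{\pm1\}$ such that $\rho_x\rho_y=-\sigma\tau$ for every link.
\end{defi}

Links with the same variables and signs can be intersected into a single link. A constraint on a single variable is enforced by deleting values from its list, and a system with an empty list is discarded.

In a monotone system, reverse the lists with $\rho_x=-1$. Every link then becomes a conjunction of implications of the form $x\ge p\Rightarrow y\ge q$. So the solutions are closed under coordinatewise minimum and maximum, and they form a distributive lattice. Given any rational weights on the values, finding a lightest solution is a minimum-weight closure problem on the statements ``$x\ge p$''. One minimum cut computation solves it~\cite{Picard}.

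\subparagraph{Two tools.}
The first is hashing modulo a prime, as in~\cite{FKS}. The second is an argument of Jaeger~\cite{Jaeger}.

\begin{lem}\label{lem:select}
Given $N$ and $m$, one can list $(m\log N+2)^{O(1)}$ subsets of $[N]$ in time polynomial in $N$ and $m$ such that the following holds. For every $t\in[N]$ and every $F\subseteq[N]\setminus\{t\}$ with $|F|\le m$, some listed set contains $t$ and avoids $F$.
\end{lem}
\begin{proof}
The product of the numbers $|t-f|$ with $f\in F$ has at most $m\log_2N$ prime divisors. So one of the first $\lfloor m\log_2N\rfloor+1$ primes divides none of these numbers. List all residue classes modulo these primes.
\end{proof}

\begin{lem}\label{lem:three}
For a connected graph $H$, one can compute three spanning trees in polynomial time such that every series class has an edge outside one of them.
\end{lem}
\begin{proof}
Contract all bridges and all but one edge of each series class. The contracted edges form a forest, because every cycle is a union of series classes. The resulting graph has no cut with one or two edges, so doubling its edges makes it $6$-edge-connected. Every $6$-edge-connected graph has three edge-disjoint spanning trees~\cite{NW,Tutte}, and matroid union finds them in polynomial time. Each original edge is used by at most two of them. Add the contracted edges to all three trees.
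\end{proof}

\section{Structural Results}\label{sec:structure}

In this section we prove the following theorem.

\begin{thm}\label{thm:main}
Given a graph $G$, a set of requests, and an integer $k$, one can compute in deterministic $k^{O(k)}n^{O(1)}$ time a list of monotone systems, each with at most $k$ variables, such that
\begin{enumerate}
\item every solution of every listed system selects a multicut, and
\item every minimal multicut $X$ with $|X|\le k$ is selected by a solution of a listed system with exactly $|X|$ variables.
\end{enumerate}
\end{thm}

Iterative compression will provide a set $W$ of at most $k+1$ vertices that meets every path between the two vertices of a request. A minimal multicut is the union of the boundaries of its components that meet $W$. We find these components in four steps.
\begin{enumerate}
\item For each component, rearrange $G$ into a tree in which the component is a subtree containing the root (Lemma~\ref{lem:tree}).
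\item Use the minimality of the multicut to place each boundary edge of this subtree on its own ordered list (Lemma~\ref{lem:chains}).
\item Combine the lists of all components into a system (Lemma~\ref{lem:system}).
\item Split the system into monotone systems (Lemma~\ref{lem:monotone}).
\end{enumerate}

\subsection{From Connected Sets to Subtrees}

In this subsection, $G$ is a connected graph with a root $s$.

\begin{defi}[Copies]
A \emph{copy} of $G$ is a connected graph $H$ with a root, also called $s$, that has the same edges as $G$. The two ends of an edge in $H$ correspond to its two ends in $G$, but they may be attached to other vertices.

Let $A\subseteq V(G)$ contain $s$. A set $\hat A\subseteq V(H)$ \emph{represents} $A$ if $s\in\hat A$, the graph $H[\hat A]$ is connected, and each end of each edge lies in $\hat A$ exactly if the corresponding end in $G$ lies in $A$. In this case $\delta(\hat A)=\delta(A)$.
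\end{defi}

We change copies in two ways. We \emph{detach} an end of an edge by moving it to a new vertex, and we \emph{merge} vertices by identifying them. In the analysis, a new vertex belongs to $\hat A$ exactly if the end that was moved to it did. Our goal is to turn the edges of $\delta(A)$ into bridges, one after another.

Fix a copy $H$ and a spanning tree $T$ rooted at $s$. For a tree edge $g$, let $V_g$ be the set of vertices below $g$. For a non-tree edge $f$, let $C_f$ be its fundamental cycle and $\Sigma_f$ its series class. The set $\Sigma_f\setminus\{f\}$ consists of the tree edges that lie on $C_f$ and on no other fundamental cycle. Each such edge $g$ satisfies $\delta(V_g)=\{g,f\}$.

Traverse $C_f$ as a closed walk that starts and ends at its vertex nearest to $s$. Let $P_f$ be the shortest subwalk that contains all of $\Sigma_f$. Every edge of $P_f$ belongs to $\Sigma_f$ or lies below a tree edge of $\Sigma_f$.

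\begin{lem}\label{lem:walks}
The following statements hold.
\begin{enumerate}
\item[(a)] If an edge $e$ of $P_f$ lies on $C_{f'}$ with $f'\neq f$, then there is a tree edge $g\in\Sigma_f$ above $e$ such that $V_g$ contains all vertices of $C_{f'}$.
\item[(b)] The walks $P_f$ are pairwise edge-disjoint.
\item[(c)] For distinct $g,h\in\Sigma_f$, there is a set $U$ with $s\notin U$ and $\delta(U)=\{g,h\}$ such that the vertices of $P_f$ in $U$ are exactly those between $g$ and $h$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $e\notin\Sigma_f$, so $e$ lies below a tree edge $g\in\Sigma_f$. One end of $f'$ is below $e$ and thus in $V_g$. Since $f'\notin\delta(V_g)$, the other end is in $V_g$ as well, and so is the tree path between them.

(b) Suppose that $e$ lies on $P_f$ and on $P_{f'}$. By (a), there are $g\in\Sigma_f$ and $g'\in\Sigma_{f'}$ above $e$ such that $V_g$ contains $C_{f'}$ and $V_{g'}$ contains $C_f$. These two sets are nested, say $V_{g'}\subseteq V_g$. Then both ends of $f$ lie in $V_g$, contradicting $f\in\delta(V_g)$.

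(c) Put $V_f=\emptyset$, and let $U$ be the symmetric difference of $V_g$ and $V_h$. Then $\delta(U)=\{g,h\}$. Neither $s$ nor the starting vertex of $C_f$ lies in $U$, and $C_f$ changes sides exactly at $g$ and $h$.
\end{proof}

\begin{lem}\label{lem:step}
Given a copy $H$ and an integer $k$, one can list $(k\log n)^{O(1)}$ copies in time polynomial in $n$ and $k$ such that the following holds. Suppose that $A$ is represented in $H$, that $|\delta(A)|\le k$, and that some edge of $\delta(A)$ is not a bridge of $H$. Then $A$ is represented in a listed copy in which more edges of $\delta(A)$ are bridges.
\end{lem}
\begin{proof}
Guess one of the three trees $T$ from Lemma~\ref{lem:three}. Number its non-tree edges, and guess a set $S$ of them from Lemma~\ref{lem:select} with $m=2k$. Then guess one of the following operations with its parameters, and apply it to all $f\in S$. Here $e_1,e_2,\dots$ are the edges of $\Sigma_f$ in their order along $P_f$. This order also defines the first and the second end of each edge.
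\begin{description}
\item[Open.] Detach the first end of the first edge of $P_f$. In a second version, detach the second end of the last edge instead.
\item[Fold.] The parameters are an integer $0\le\ell\le\log_2n$ and a side, ``first'' or ``second''. Merge the first vertex of $P_f$, the last vertex of $P_f$, and the first ends of all $e_q$ with $q\equiv0\pmod{2^{\ell+1}}$. Detach the end on the given side of every $e_q$ with $q\equiv2^\ell\pmod{2^{\ell+1}}$.
\end{description}

We first check that the result is connected. For Open, replacing each non-tree edge by an edge of its series class gives the complement of another spanning tree $T'$. Indeed, the new set has the same size and still meets every cycle. Only edges outside $T'$ are detached.

Fold breaks $P_f$ into subwalks. Each of them contains a merged vertex, because an even multiple of $2^\ell$ lies between any two odd multiples. So all vertices of $P_f$, including the new ones, remain connected through edges of $P_f$. By Lemma~\ref{lem:walks}(b), the operations for different $f$ do not affect this.

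Bridges remain bridges under both operations, since every $P_f$ lies on one side of every bridge.

Now let $\hat A$ represent $A$. For an edge $e$ that is not a bridge, let $N(e)$ be the number of vertices that become unreachable from $s$ when the series class of $e$ is deleted. Among the edges of $\delta(A)$ that are not bridges, choose $e$ with minimum $N(e)$. Take the tree $T$ for which $e\in\Sigma_{f^*}$ for some non-tree edge $f^*$.

We claim that every edge $e'\in\delta(A)$ on $P_{f^*}$ belongs to $\Sigma_{f^*}$. Otherwise $e'$ lies on a second fundamental cycle. By Lemma~\ref{lem:walks}(a), this cycle lies inside $V_g$ for some $g\in\Sigma_{f^*}$, and so does the series class of $e'$. Deleting that class leaves the top vertex of $V_g$ and all vertices outside $V_g$ reachable. Thus $N(e')<|V_g|\le N(e)$, a contradiction. We distinguish two cases.

\emph{Case 1: The first or the last vertex of $P_{f^*}$ is outside $\hat A$.}
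Use the version of Open that detaches this end. Let $g_f$ be the edge that this version would detach for $f$, and let $T'$ be the spanning tree that avoids all edges $g_f$. The forest $T'[\hat A]$ has at most $k+1$ components. So it can be made connected by adding a set $F$ of at most $k$ edges of $H[\hat A]$. Note that $g_{f^*}\notin F$.

Choose $S$ so that it contains $f^*$ and no other $f$ with $g_f\in F\cup\delta(A)$. Then no edge of $T'$ or $F$ is detached. Every new vertex in $\hat A$ is adjacent to an old vertex in $\hat A$. Hence $A$ is still represented. Every cycle through $e$ used $g_{f^*}$, so $e$ becomes a bridge.

\emph{Case 2: The first and the last vertex of $P_{f^*}$ lie in $\hat A$.}
Then $P_{f^*}$ contains a positive even number of edges of $\delta(A)$, all in $\Sigma_{f^*}$. If there were four or more, the vertices between the second and the third would lie in $\hat A$. By Lemma~\ref{lem:walks}(c), deleting these two edges would separate those vertices from $s$, although $H[\hat A]$ is connected. So there are exactly two such edges $e_a,e_b$ with $a<b$. The vertices of $P_{f^*}$ outside $\hat A$ are exactly those between them.

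Let $2^\ell$ be the largest power of two that divides an integer $o\in[a,b]$. Then $o$ is an odd multiple of $2^\ell$, and it is the only multiple of $2^\ell$ in $[a,b]$. Use Fold with this $\ell$ and with a side on which the end of $e_o$ is outside $\hat A$. By Lemma~\ref{lem:walks}(b), at most $k$ walks $P_f$ contain an edge of $\delta(A)$. Choose $S$ so that it contains $f^*$ and no other $f$ with such a walk.

For $f\in S\setminus\{f^*\}$, the walk $P_f$ lies entirely inside or entirely outside $\hat A$. Its vertices remain connected through its own edges, so folding it does not harm the representation.

On $P_{f^*}$, all merged vertices lie in $\hat A$. The only detachment at the edges $e_a,\dots,e_b$ happens at $e_o$, at an end outside $\hat A$. So each subwalk meets $\hat A$ in a single segment, and this segment contains a merged vertex. The vertices of $P_{f^*}$ in $\hat A$ therefore remain connected within $\hat A$. Hence $A$ is still represented.

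It remains to show that $e$ becomes a bridge. This is clear if $e=e_o$. Otherwise, take the set $U$ with $\delta(U)=\{e,e_o\}$ from Lemma~\ref{lem:walks}(c). The merged vertices of $P_{f^*}$ lie outside $U$. Every other walk $P_f$ avoids $e$ and $e_o$, and so lies on one side of this cut. Thus $\{e,e_o\}$ is still a cut after all other changes, and detaching $e_o$ makes $e$ a bridge.
\end{proof}

\begin{lem}\label{lem:tree}
Given $G$, $s$, and $j\le k$, one can compute in $(k\log n)^{O(j)}n^{O(1)}$ time a list of $(k\log n)^{O(j)}$ copies of $G$ that are trees, such that the following holds. Every set $A\ni s$ with $G[A]$ connected and $|\delta(A)|\le j$ is represented in one of them.
\end{lem}
\begin{proof}
Start with $H=G$ and apply Lemma~\ref{lem:step} recursively to depth $j$. For each copy $H$ in this search tree, take any spanning tree, detach one end of each non-tree edge, and list the result.

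Some copy $H$ in the search tree represents $A$ and has all edges of $\delta(A)$ as bridges. In this copy, every spanning tree is connected on $\hat A$, and every non-tree edge has both ends or no end in $\hat A$. So the listed tree represents $A$.
\end{proof}

\subsection{From Subtrees to Chains}

A \emph{chain} is a sequence $(u_1,v_1),\dots,(u_m,v_m)$ of distinct edges, each with an orientation. Consecutive edges need not share a vertex. A set $A$ \emph{crosses} the chain at position $p$ if, in the sequence $u_1,v_1,u_2,\dots,v_m$, the entries up to $u_p$ lie in $A$ and the later entries do not. Then $(u_p,v_p)$ is the only edge of the chain in $\delta(A)$.

The next lemma is where minimality is used to locate the boundary edges.

\begin{lem}\label{lem:minimal}
Let $X$ be a minimal multicut, let $A$ be a component of $G-X$, and let $s\in A$. If a set $B\ni s$ contains no request and $\delta(B)\subseteq\delta(A)$, then $\delta(B)=\delta(A)$.
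\end{lem}
\begin{proof}
Suppose that $e\in\delta(A)\setminus\delta(B)$, and let $K$ be the component of $G-X$ at the other end of $e$. Since $X\setminus\{e\}$ is not a multicut, $A\cup K$ contains a request. The set $A\cup K$ is connected through $e$ and edges outside $X$. None of these edges is in $\delta(B)$. Hence $A\cup K\subseteq B$, a contradiction.
\end{proof}

\begin{lem}\label{lem:chains}
Given $G$, the requests, a vertex $s$, and $j\le k$, one can compute in $(k\log n)^{O(j)}n^{O(1)}$ time a list of $(k\log n)^{O(j)}$ families, each of $j$ edge-disjoint chains, such that the following holds. Let $X$ be a minimal multicut whose component $A\ni s$ has $|\delta(A)|=j$. Then $A$ crosses every chain of some listed family. In particular, the crossed edges are exactly $\delta(A)$.
\end{lem}
\begin{proof}
We may restrict $G$ to the component of $s$. Guess a tree $T$ from Lemma~\ref{lem:tree} in which a set $\hat A$ represents $A$. Then $\hat A$ is closed under taking ancestors.

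The \emph{images} of a vertex $w$ of $G$ are the vertices of $T$ that carry an end attached to $w$ in $G$. The root also counts as an image of $s$. We define two types of \emph{demands} $(u,v)$ on a subset of $V(T)$.
\begin{itemize}
\item If $u$ and $v$ are images of the two vertices of a request, an \emph{exclusion} says that the subset does not contain both.
\item If $u$ and $v$ are images of the same vertex, an \emph{implication} says that the subset contains $v$ if it contains $u$.
\end{itemize}
The set $\hat A$ satisfies all demands.

We construct the chains one by one in $T$, with all edges oriented away from the root. We maintain that $\hat A$ crosses each chain, that the chains are edge-disjoint, and that their edges together with the root form a subtree, the \emph{core}. It suffices to show that, as long as there are fewer than $j$ chains, we can add one with $(k\log n)^{O(1)}$ branches.

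\emph{Finding a violated demand.}
For $u\in V(T)$, let $\pi(u)$ be the lowest core vertex on the path from the root to $u$. Put $A'=\{u:\pi(u)\in\hat A\}$. Then $\hat A\subseteq A'$, and $\delta(A')$ consists of the crossed edges of the current chains. So $\delta(A')$ is a proper subset of $\delta(A)$.

If $A'$ satisfied all demands, the vertices of $G$ whose images lie in $A'$ would form a set $B\ni s$ that contains no request and has $\delta(B)=\delta(A')$. This contradicts Lemma~\ref{lem:minimal}. Hence $A'$ violates a demand.

\emph{Ordering the demands.}
Let $x_\gamma$ be the unknown position at which $\hat A$ crosses chain $\gamma$. Let the edge above $\pi(u)$ be edge number $q(u)$ of chain $\gamma(u)$. If $\pi(u)$ is the root, put $\gamma(u)=q(u)=0$ and $x_0=1$. Then
\[
u\in A'\iff q(u)<x_{\gamma(u)} .
\]
Guess the type of a violated demand $(u,v)$ and the two numbers $\gamma(u),\gamma(v)$. From now on we consider only demands with these three attributes.

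Give such a demand the coordinates $\alpha=q(u)$ and $\beta$, where $\beta=q(v)$ for exclusions and $\beta=-q(v)$ for implications. The demand is violated by $A'$ exactly if two conditions hold:
\begin{enumerate}
\item[(i)] $u\in A'$, and
\item[(ii)] $v\in A'$ for an exclusion, and $v\notin A'$ for an implication.
\end{enumerate}
Condition (i) depends only on $\alpha$ and is preserved when $\alpha$ decreases. Condition (ii) depends only on $\beta$ and is preserved when $\beta$ decreases.

Keep one demand for each coordinatewise minimal pair $(\alpha,\beta)$. Number the kept demands $(u_1,v_1),\dots,(u_m,v_m)$ so that $\alpha$ strictly increases and $\beta$ strictly decreases. At least one of them, say number $t^*$, is violated by $A'$.

\emph{Building the chain.}
Let $Q_t$ be the tree path from $\pi(u_t)$ to $u_t$, and let $R_t$ be the tree path from $\pi(v_t)$ to $v_t$. These paths have no core edges. The vertices $\pi(u_t)$ are distinct, so the paths $Q_t$ are pairwise disjoint. The same holds for the paths $R_t$. Call $t$ \emph{hit} if $Q_t$ or $R_t$ contains an edge of $\delta(A)$. At most $2k$ indices are hit.

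Recall that $\hat A\subseteq A'$ satisfies all demands. So a violated implication has $u_t\in A'\setminus\hat A$, and a violated exclusion has $u_t$ or $v_t$ in $A'\setminus\hat A$. In particular, every violated index is hit. For exclusions we may exchange the roles of $u$ and $v$ and reverse the numbering, and we guess whether to do so. Thus we may assume $u_{t^*}\in A'\setminus\hat A$.

By Lemma~\ref{lem:select}, guess a set $S\subseteq[m]$ that contains $t^*$ and no other hit index. The new chain is the concatenation of the paths $Q_t$ with $t\in S$, in increasing order of $t$. We check that $\hat A$ crosses it.
\begin{itemize}
\item For $t<t^*$, condition (i) holds, so $\pi(u_t)\in\hat A$. Since $t$ is not hit, $Q_t$ lies inside $\hat A$.
\item The path $Q_{t^*}$ starts inside $\hat A$ and ends outside. It leaves $\hat A$ exactly once.
\item For $t>t^*$, condition (ii) holds. Since $t$ is not hit, the demand is not violated, so (i) fails. Hence $\pi(u_t)\notin\hat A$, and $Q_t$ lies outside $\hat A$.
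\end{itemize}
The new paths start in the core and use no core edges, so the other invariants are preserved. After $j$ rounds, read the chains as chains of $G$. The set $A$ crosses them at the same positions as $\hat A$.
\end{proof}

\subsection{From Chains to Systems}

\begin{lem}\label{lem:system}
Suppose that we are also given a set $W$ of at most $k+1$ vertices that meets every path between the two vertices of a request. Then one can compute in $(k\log n)^{O(k)}n^{O(1)}$ time a list of $(k\log n)^{O(k)}$ systems, not necessarily monotone, that has the other properties stated in Theorem~\ref{thm:main}.
\end{lem}
\begin{proof}
Let $X$ be a minimal multicut with $|X|\le k$, and let $A_1,\dots,A_r$ be the components of $G-X$ that meet $W$. A path between the two vertices of a request meets some $A_i$ but is not contained in it. So $\bigcup_i\delta(A_i)$ is a multicut, and by minimality it equals $X$. Every edge of $X$ lies in one or two of the sets $\delta(A_i)$.

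Guess the sets $W_i=A_i\cap W$, which partition $W$. Guess the numbers $j_i=|\delta(A_i)|$, whose sum is at most $2k$. For each $i$, fix a vertex $s_i\in W_i$ and guess a family of $j_i$ chains from Lemma~\ref{lem:chains}. This takes $(k\log n)^{O(k)}$ branches in total.

\emph{A formula.}
Form a 2-CNF formula with a Boolean variable $a_{i,v}$ for every $i\in[r]$ and every vertex $v$. For each $i$, it has the following constraints:
\begin{itemize}
\item $a_{i,w}=1$ for all $w\in W_i$;
\item $\neg a_{i,u}\vee\neg a_{i,v}$ for every request $\{u,v\}$;
\item $a_{i,u}=a_{i,v}$ for every edge $uv$ that lies on no chain of family $i$;
\item for every chain $(u_1,v_1),\dots,(u_m,v_m)$ of family $i$,
\[
1=a_{i,u_1}\ge a_{i,v_1}=a_{i,u_2}\ge a_{i,v_2}=\dots=a_{i,u_m}\ge a_{i,v_m}=0 .
\]
\end{itemize}
Consider any satisfying assignment, on any branch, and put $B_i=\{v:a_{i,v}=1\}$. The set $B_i$ crosses each chain $\gamma$ of family $i$ at some position $x_\gamma$, and $\delta(B_i)$ consists of the crossed edges. The sets $B_i$ cover $W$ and contain no request. As above, the crossed edges therefore form a multicut. On the correct branch, the choice $B_i=A_i$ satisfies the formula, and its crossed edges are $X$.

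\emph{A system.}
For each chain $\gamma$ of family $i$ and each position $q$, add a fresh Boolean variable for the statement ``$x_\gamma>q$'' and require it to equal $a_{i,v_q}$. Eliminate all variables $a_{i,v}$ by resolution. Resolvents of 2-clauses have at most two literals, so this takes polynomial time. Discard the branch if the empty clause appears.

Each remaining clause is a link on two variables $x_\gamma,x_{\gamma'}$ or a constraint on a single one. The solutions of this system are exactly the position vectors of satisfying assignments.

\emph{Identifying pairs of variables.}
An edge $e$ between $A_i$ and $A_{i'}$ is selected twice, by a chain $\gamma$ of family $i$ and by a chain $\gamma'$ of family $i'$. Guess which chains are paired in this way. There are $k^{O(k)}$ possibilities.

For a pair $\gamma,\gamma'$, call an edge \emph{admissible} if it lies on both chains and no edge precedes it on both. The edge $e$ is admissible, because its predecessors on $\gamma$ lie inside $A_i$ and its predecessors on $\gamma'$ lie inside $A_{i'}$. By definition, the admissible edges occur in opposite orders on the two chains.

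Restrict both variables to admissible edges and require them to select the same edge. Then $x_{\gamma'}$ is a decreasing function of $x_\gamma$, and we substitute it. Every link remains a link or becomes a constraint on a single variable. Every solution of the new system comes from a solution of the old one that selects the same set.

On the correct branch, $X$ is still selected, and exactly $|X|$ variables remain. We list all resulting systems with at most $k$ variables.
\end{proof}

\subsection{Making Systems Monotone}

\begin{lem}\label{lem:monotone}
Given a system with at most $k$ variables, one can compute in $k^{O(k)}n^{O(1)}$ time a list of $k^{O(k)}$ monotone systems on the same variables whose solution sets have the original solution set as their union.
\end{lem}
\begin{proof}
We first reduce the number of links to $2k$ and then remove the obstructions to monotonicity.

\emph{Few links.}
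Process the variables one after another. Let $z$ be the current variable, and let $\sigma\in\{\pm1\}$. Consider the links between $z$ and unprocessed variables that have sign $\sigma$ at $z$. After intersecting links with the same variables and signs, there are $m\le2k$ of them. They can be written as
\[
\sigma z\le f_1(y_1),\quad\dots,\quad\sigma z\le f_m(y_m),
\]
where each $f_l$ is a non-decreasing or non-increasing integer function.

If $m\ge1$, guess an index $j$ that attains the minimum of the right-hand sides. Keep link $j$, and replace every other link $l$ by the constraint $f_j(y_j)\le f_l(y_l)$. This is a link between unprocessed variables, or a constraint on one variable if $y_j=y_l$. The new constraints imply the old ones, and every old solution survives in some branch. Do this for both signs $\sigma$.

Each variable keeps at most two links to later variables. So each of the at most $(2k)^{2k}$ resulting systems has at most $2k$ links.

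\emph{Removing a link.}
Suppose that the system is not monotone. Then we can find in polynomial time a cycle of $\ell\ge2$ distinct links on variables $x_1,\dots,x_\ell,x_{\ell+1}=x_1$ such that
\begin{equation}\label{eq:odd}
\prod_{j=1}^{\ell}(-\sigma_j\tau_j)=-1 .
\end{equation}
Here link $j$ has sign $\sigma_j$ at $x_j$ and sign $\tau_j$ at $x_{j+1}$.

Write link $j$ as $\tau_jx_{j+1}\le f_j(\sigma_jx_j)$ with a non-increasing integer function $f_j$. Add to $f_j$ a strictly decreasing function with rational values in $(0,1)$. Extend the result to a strictly decreasing piecewise linear bijection $g_j\colon\mathbb R\to\mathbb R$. The function $g_j$ is not an integer at any possible value of $\sigma_jx_j$, and link $j$ is equivalent to
\[
\tau_jx_{j+1}<g_j(\sigma_jx_j).
\]
By~\eqref{eq:odd}, the composition of the maps $\xi\mapsto\tau_jg_j(\sigma_j\xi)$ around the cycle is a decreasing bijection of $\mathbb R$. It therefore has a fixed point. The composition has polynomially many linear pieces, so in polynomial time we obtain rationals $\theta_1,\dots,\theta_\ell,\theta_{\ell+1}=\theta_1$ with $\tau_j\theta_{j+1}=g_j(\sigma_j\theta_j)$ for all $j$.

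Take any solution, and choose signs $\rho_j$ with $\rho_j(x_j-\theta_j)\ge0$ and $\rho_{\ell+1}=\rho_1$. The product of all $\rho_j\rho_{j+1}$ is $1$. So by~\eqref{eq:odd}, some $j$ has $\rho_j\rho_{j+1}=\sigma_j\tau_j$, that is, $(\rho_j,\rho_{j+1})=\pm(\sigma_j,\tau_j)$. The plus sign would give
\[
\tau_jx_{j+1}\ge\tau_j\theta_{j+1}=g_j(\sigma_j\theta_j)\ge g_j(\sigma_jx_j),
\]
which violates link $j$. Hence
\begin{equation}\label{eq:box}
\sigma_jx_j\le\sigma_j\theta_j\qquad\text{and}\qquad\tau_jx_{j+1}\le\tau_j\theta_{j+1}.
\end{equation}
Conversely, all values with~\eqref{eq:box} satisfy $\tau_jx_{j+1}\le g_j(\sigma_j\theta_j)\le g_j(\sigma_jx_j)$. The last term is not an integer, so they satisfy link $j$.

We therefore guess $j$, restrict the two lists according to~\eqref{eq:box}, and delete link $j$. This preserves the union of the solution sets and uses at most $k$ branches. After at most $2k$ such steps, the system is monotone.
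\end{proof}

We can now combine the four steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a set $W$ as in Lemma~\ref{lem:system} is given, the theorem follows from Lemmas~\ref{lem:system} and~\ref{lem:monotone} and from~\eqref{eq:log}.

To obtain $W$, insert the edges of $G$ one at a time and maintain a multicut of size at most $k$. For the edgeless graph, the empty set is a multicut, and the system without variables is the required list. After an insertion, the old multicut together with the new edge is a multicut of size at most $k+1$. Let $W$ contain one end of each of its edges, and compute the list for the current graph.

If some listed system has a solution, that solution selects a multicut of size at most $k$, and we continue with it. Otherwise the current graph has no such multicut, so $G$ has none, and we output the empty list. The list computed after the last insertion is the required one.
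\end{proof}

\section{Fixed-Parameter Tractability Results}\label{sec:fpt}

In this section we turn Theorem~\ref{thm:main} into algorithms.

\begin{thm}\label{thm:fpt}
The following problems can be solved in deterministic $k^{O(k)}n^{O(1)}$ time:
\begin{itemize}
\item \WEM,
\item \BEM, and
\item \DCC.
\end{itemize}
\end{thm}
\begin{proof}
The first problem is a special case of the second. For the second, costs are positive and prices are nonnegative. So if there is a feasible multicut, some optimal one is minimal and has at most $k$ edges.

For each system from Theorem~\ref{thm:main}, guess a layer and a cost for every variable so that the budgets are respected. At most $k$ layers have a positive budget, so there are at most $k^{2k}$ possibilities. Delete all values with another layer or cost, and compute a solution that minimizes the sum of the prices of its values.

Every such solution selects a feasible multicut whose price is at most this sum. If two variables select the same edge, cost and price are only overestimated. By the second property in Theorem~\ref{thm:main}, some branch attains the optimum.

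For the third problem we use the reduction of Demaine et al.~\cite{DEFI}. A positive judgement on $\{u,v\}$ becomes an edge $uv$. A negative judgement becomes an edge $uz$ to a new vertex $z$, together with the request $\{z,v\}$. Each edge inherits the layer, cost, and price of its judgement.

\emph{($\Rightarrow$):} Given a clustering, delete the edges of the violated judgements. Afterwards every component meets at most one cluster. The vertex $z$ of a negative judgement is then either isolated or attached to $u$, where $u$ and $v$ lie in different clusters. So the deleted edges form a multicut.

\emph{($\Leftarrow$):} Given a multicut $X$, let the clusters be the components of $G-X$ restricted to $V$. The edge of a violated positive judgement joins two components and so belongs to $X$. For a violated negative judgement, $u$ and $v$ are connected in $G-X$, so $uz\in X$. Thus in every layer the clustering costs at most as much as $X$, and its price is at most that of $X$.
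\end{proof}

We finally return to the questions of Luo et al.~\cite{LMNN}. A \emph{partial graph} marks each vertex pair as an edge, a non-edge, or unknown. Only edges and non-edges count as modifications when a clustering contradicts them.

\begin{cor}\label{cor}
The following statements hold.
\begin{enumerate}
\item[(a)] \DCE{} on partial graphs can be solved in $(k+d)^{O(k+d)}n^{O(1)}$ time. This holds for editing, deletion, and completion, and for both distance measures.
\item[(b)] Given any number of partial graphs $G_1,\dots,G_t$ on the same vertices and budgets $k_i$ with sum $k$, one can decide in $k^{O(k)}n^{O(1)}$ time whether some clustering is within $k_i$ modifications of every $G_i$.
\item[(c)] Let $k$ be the minimum number of modifications needed for a partial graph $G$, and let an old clustering be given. In $k^{O(k)}n^{O(1)}$ time, one can find an optimal clustering for $G$ that differs from the old one on as few known pairs of $G$ as possible. No bound on this distance is needed.
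\end{enumerate}
\end{cor}
\begin{proof}
For (b), turn the edges and non-edges of $G_i$ into judgements of unit cost in layer $i$.

For (a) with the edge-based distance, apply (b) to the input graph and the cluster graph of the old clustering. For the matching-based distance, replace the second layer as follows. Add a vertex $a_D$ for each old cluster $D$, with positive judgements of unit cost to all vertices of $D$. Add negative judgements of cost $d+1$ between all pairs of new vertices.

A way of placing the new vertices into distinct, possibly new, clusters is a matching between old and new clusters. Its cost in the second layer is $|V|$ minus the weight of that matching. So the least cost in this layer is the matching-based distance. For deletion, give cost $k+1$ to the non-edges of the first layer. For completion, do the same for its edges.

For (c), use one layer with unit costs, and find $k$ by trying increasing budgets. Give a judgement price $2$ if the old clustering satisfies it and price $0$ otherwise. Let $c$ be the number of judgements violated by the old clustering. Every feasible clustering violates exactly $k$ judgements. If its price is $2p$, it differs from the old clustering on $p+c-(k-p)$ known pairs. Minimizing the price thus minimizes the distance.
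\end{proof}

\section{Conclusion}\label{sec:concl}

The minimal multicuts of size at most $k$ are covered by $k^{O(k)}n^{O(1)}$ lattices of multicuts, and these lattices can be computed within the same time bound. Weights and separate budgets can therefore be added to \EM{} and \textsc{Correlation Clustering} within the bound of Chu et al.~\cite{Chu} for the unweighted problem. This covers dynamic and compromise clustering with missing information.

The results have three limitations. First, the constants in the exponent are large, and we claim no speed-up for inputs without unknown pairs. Second, Lemma~\ref{lem:tree} relies on undirected edge cuts, so we obtain nothing for weighted vertex multicuts or for \textsc{Weighted Almost 2-SAT}. Third, we prove no matching lower bound. It remains open whether \WEM{} can be solved in $2^{O(k)}n^{O(1)}$ time. A first test case is whether Lemma~\ref{lem:monotone} holds with $2^{O(k)}n^{O(1)}$ monotone systems.

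\begin{thebibliography}{99}
\bibitem{ALLS} A. Anand, E. Lee, Y. Long, and T. Saranurak. Local important separators with applications to unbreakable decomposition and multicut. arXiv:2610.39030, 2026.
\bibitem{BBC} N. Bansal, A. Blum, and S. Chawla. Correlation clustering. \emph{Machine Learning} 56, 2004.
\bibitem{BFHMPR} H. L. Bodlaender, M. R. Fellows, P. Heggernes, F. Mancini, C. Papadopoulos, and F. Rosamond. Clustering with partial information. \emph{Theoretical Computer Science} 411, 2010.
\bibitem{BDT} N. Bousquet, J. Daligault, and S. Thomass\'e. Multicut is FPT. \emph{SIAM Journal on Computing} 47, 2018.
\bibitem{BDTY} N. Bousquet, J. Daligault, S. Thomass\'e, and A. Yeo. A polynomial kernel for multicut in trees. \emph{STACS}, 2009.
\bibitem{Chu} H. Chu, Y. Liu, D. Lokshtanov, J. Peng, K. Tian, and M. Xiao. Faster parameterized vertex multicut. arXiv:2602.13981, 2026.
\bibitem{DEFI} E. D. Demaine, D. Emanuel, A. Fiat, and N. Immorlica. Correlation clustering in general weighted graphs. \emph{Theoretical Computer Science} 361, 2006.
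\bibitem{FKS} M. L. Fredman, J. Koml\'os, and E. Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{Journal of the ACM} 31, 1984.
\bibitem{GMSST} E. Galby, D. Marx, P. Schepper, R. Sharma, and P. Tale. Parameterized complexity of weighted multicut in trees. \emph{WG}, 2022.
\bibitem{GK} J. Garvardt and C. Komusiewicz. Clustering with locally bounded ignorance. arXiv:2605.13917, 2026.
\bibitem{Jaeger} F. Jaeger. Flows and generalized coloring theorems in graphs. \emph{Journal of Combinatorial Theory B} 26, 1979.
\bibitem{KKPW1} E. J. Kim, S. Kratsch, M. Pilipczuk, and M. Wahlstr\"om. Flow-augmentation I: Directed graphs. \emph{Journal of the ACM}, 2025.
\bibitem{KKPW3} E. J. Kim, S. Kratsch, M. Pilipczuk, and M. Wahlstr\"om. Flow-augmentation III: Complexity dichotomy for Boolean CSPs parameterized by the number of unsatisfied constraints. \emph{SODA}, 2023.
\bibitem{KMPSW} E. J. Kim, T. Masa\v{r}\'ik, M. Pilipczuk, R. Sharma, and M. Wahlstr\"om. On weighted graph separation problems and flow augmentation. \emph{SIAM Journal on Discrete Mathematics} 38, 2024.
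\bibitem{KLMPW} S. Kratsch, S. Li, D. Marx, M. Pilipczuk, and M. Wahlstr\"om. Multi-budgeted directed cuts. \emph{Algorithmica} 82, 2020.
\bibitem{KW} S. Kratsch and M. Wahlstr\"om. Representative sets and irrelevant vertices: New tools for kernelization. \emph{Journal of the ACM} 67, 2020.
\bibitem{LMNN} J. Luo, H. Molter, A. Nichterlein, and R. Niedermeier. Parameterized dynamic cluster editing. \emph{FSTTCS}, 2018. arXiv:1810.06625.
\bibitem{MR} D. Marx and I. Razgon. Fixed-parameter tractability of multicut parameterized by the size of the cutset. \emph{SIAM Journal on Computing} 43, 2014.
\bibitem{NW} C. St. J. A. Nash-Williams. Edge-disjoint spanning trees of finite graphs. \emph{Journal of the London Mathematical Society} 36, 1961.
\bibitem{Picard} J.-C. Picard. Maximal closure of a graph and applications to combinatorial problems. \emph{Management Science} 22, 1976.
\bibitem{RSV} B. Reed, K. Smith, and A. Vetta. Finding odd cycle transversals. \emph{Operations Research Letters} 32, 2004.
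\bibitem{Tutte} W. T. Tutte. On the problem of decomposing a graph into $n$ connected factors. \emph{Journal of the London Mathematical Society} 36, 1961.
\end{thebibliography}

\end{document}
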